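\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\check{\mathcal Z}}
\newcommand{\A}{\mathsf A}
\newcommand{\HH}{\mathsf H}
\newcommand{\vl}{{\vec\lambda}}
\newcommand{\vm}{{\vec\mu}}
\newcommand{\vn}{{\vec\nu}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\cl}{cl}

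\begin{document}

\title[A converse of the LMOV theorem]{Optimal integrality and congruences for colored HOMFLY-PT invariants: a converse of the LMOV theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Liu, Peng and Zhu proved an integrality theorem for the reformulated colored HOMFLY-PT invariants and proposed congruent skein relations for them. A much stronger integrality is given by the Labastida-Mari\~no-Ooguri-Vafa (LMOV) theorem. We prove the converse of the LMOV theorem: subject only to the known parity rule, every finite table of integers occurs among the LMOV invariants of a slice link. This determines the $t$-adic closure of the set of colored HOMFLY-PT invariants. It follows that every polynomial congruence satisfied by the invariants of all zero-framed links, with a modulus independent of $t$, is a formal consequence of LMOV integrality and parity. As an application, we show that the modulus $\{p\}^2$ of the congruent skein relations is optimal for every prime $p$, whatever coefficients are used.
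\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Put $z=q-q^{-1}$, $[n]=q^n-q^{-n}$ and $\{n\}=[n]/[1]$. The framed HOMFLY-PT polynomial $\cH$ is determined by
\[
\cH(\cL_+)-\cH(\cL_-)=z\cH(\cL_0),\qquad \cH(\cL^{+1})=t\cH(\cL),\qquad \cH(U)=\delta:=\frac{t-t^{-1}}{z}.
\]
Here $U$ is the unknot, and $\cL^{\pm1}$ is $\cL$ with a kink of the indicated sign. The positive part of the skein of the annulus is the ring of symmetric functions. Its elements $Q_\lambda$ and $P_\mu$ correspond to the Schur function $s_\lambda$ and the power sum $p_\mu$. For a framed link $\cL$ with $L$ components and an $L$-tuple of partitions $\vm$, the reformulated colored HOMFLY-PT invariant is
\[
\cZ_\vm(\cL)=\prod_{i,j}[\mu^i_j]\cdot\cH(\cL\star P_\vm).
\]
It is written $\cZ_n(\cL)$ when every $\mu^i$ equals $(n)$. When all components have framing zero, we also set $W_\vl(\cL)=\cH(\cL\star Q_\vl)$.

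\subsection{Integrality}
Chen, Liu, Peng and Zhu \cite[Theorem 1.1]{CLPZ} proved that $\cZ_\vm(\cL)\in\Z[z^2,t^{\pm1}]$. The conjecture of Labastida, Mari\~no, Ooguri and Vafa \cite{OV,LMV} goes much further. Take one alphabet for each component. Let $f\mapsto\check f$ be the algebra automorphism given by $p_n\mapsto[n]p_n$ in each alphabet, and let $\Psi_k$ be the Adams operator $q\mapsto q^k$, $t\mapsto t^k$, $p_n\mapsto p_{kn}$. The LMOV polynomials $N_\vl(\cL)$ of a zero-framed link are defined by
\begin{equation}\label{defN}
\log\sum_\vl W_\vl(\cL)s_\vl=\sum_{k\ge1}\frac1k\Psi_k\Big(z^{-2}\sum_{\|\vl\|\ge1}N_\vl(\cL)\,\check s_\vl\Big),
\end{equation}
where $\|\vl\|=\sum_i|\lambda^i|$. Their coefficients are the LMOV invariants.

\begin{theorem}[Liu--Peng \cite{LP}; Liu--Peng--Zhu \cite{LPZ}]\label{LMOV}
For every zero-framed link,
\[
N_\vl(\cL)\in t^{\|\vl\|}\Z[z^2,t^{\pm2}].
\]
\end{theorem}

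The parity in $t$ comes from the symmetry $W_\vl(q,-t)=(-1)^{\|\vl\|}W_\vl(q,t)$ of \cite[Theorem 1.2]{CLPZ}. The paper \cite{LPZ} also treats arbitrary framings.

Is there a still stronger integrality theorem? The LMOV invariants are often regarded as independent numbers, because no relations among them have been found; see \cite{MMMS}. Our main theorem shows that they can be prescribed at will. Call a family $(n_\vl)_{\|\vl\|\ge1}$ with $n_\vl\in t^{\|\vl\|}\Z[z^2,t^{\pm2}]$ a \emph{table}.

\begin{theorem}\label{main}
Let $L,d,\ell$ be positive integers and let $(n_\vl)$ be any table. There is a zero-framed slice link $\cL$ with $L$ components such that
\[
N_\vl(\cL)-n_\vl\in t^{\ell}\,\Z[z^2,t]\qquad\text{for all $\vl$ with }1\le\|\vl\|\le d .
\]
\end{theorem}

Thus the LMOV invariants with $\|\vl\|\le d$ and $t$-degree below $\ell$ can be chosen freely, as integers and in all genera at once. Together, Theorems \ref{LMOV} and \ref{main} determine the $t$-adic closure of the set of colored HOMFLY-PT invariants.

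This gives the optimal form of the integrality theorem. Let $\Phi$ be a polynomial in the symbols $\Psi_k\cZ_\vm$ with coefficients in $\Q(q)[t^{\pm1}]$. By \eqref{defN} it is a polynomial in the $\Psi_kN_\vl$, so it can be evaluated on any table.

\begin{theorem}\label{complete}
For an additive subgroup $I\subset\Q(q)$, the following are equivalent.
\begin{enumerate}
\item $\Phi$ takes values in $I[t^{\pm1}]$ on all zero-framed links with $L$ components.
\item $\Phi$ takes values in $I[t^{\pm1}]$ on all zero-framed slice links with $L$ components.
\item $\Phi$ takes values in $I[t^{\pm1}]$ on all tables.
\end{enumerate}
\end{theorem}

Condition (3) involves no topology. The choice $I=\Z[z^2]$ classifies the integrality statements, an ideal $I\subset\Z[z^2]$ classifies the congruences, and $I=0$ classifies the identities.

\begin{remark}
The truncation in Theorem \ref{main} cannot be omitted. For instance, $N_{(1)}(\cK)=z$ at $t=q$ for every knot $\cK$. We do not classify congruences whose modulus involves $t$.
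\end{remark}

\subsection{Congruent skein relations}

\subsubsection{Background}
Let $p$ be a prime. It is proved in \cite[Theorem 1.4]{CLPZ} that
\[
\cZ_p(\cL^{+1})\equiv(-1)^{p-1}t^p\cZ_p(\cL)\mod\{p\}^2 .
\]
The same paper conjectures that
\begin{align*}
\cZ_p(\cL_+)-\cZ_p(\cL_-)&\equiv(-1)^{p-1}\cZ_p(\cL_0)\mod\{p\}^2,\\
\cZ_p(\cL_+)-\cZ_p(\cL_-)&\equiv(-1)^{p-1}p[p]^2\cZ_p(\cL_0)\mod\{p\}^2[p]^2,
\end{align*}
at a self-crossing and at a crossing of two components respectively. These relations compute $\cZ_p$ modulo $\{p\}^2$. For zero-framed knots they give the Hecke lifting congruence $\cZ_p\equiv\Psi_p\cZ_1\bmod\{p\}^2$. Liu, Peng and Zhu \cite{LPZ} recently proved local forms of both crossing relations at roots of unity, and deduced the Hecke lifting congruence.

\subsubsection{Optimality}
For a zero-framed knot put $F_n=\sum_{\lambda\vdash n}\chi_\lambda((n))N_\lambda$. The coefficient of $p_n$ in \eqref{defN} reads
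\begin{equation}\label{ZF}
\cZ_n(\cK)=\sum_{k\mid n}\Big(\frac{[n]}{[k]}\Big)^2\,\Psi_kF_{n/k}(\cK).
\end{equation}
So $F_1=\cZ_1$, and $F_p=(\cZ_p-\Psi_p\cZ_1)/\{p\}^2$ is the quotient in the Hecke lifting congruence. Applying Theorem \ref{main} to a table supported on one-row partitions, we see that these quotients are arbitrary and independent.

\begin{corollary}\label{quot}
Let $f_n\in t^n\Z[z^2,t^{\pm2}]$ for $1\le n\le d$, and let $\ell\ge1$. There is a slice knot $\cK$ with $F_n(\cK)-f_n\in t^\ell\Z[z^2,t]$ for all $n\le d$.
\end{corollary}

Consequently no system of congruent skein relations computes more of $\cZ_p$ than the one in \cite{CLPZ}.

\begin{theorem}\label{modulus}
Let $n\ge2$ and let $I\subset\Z[z^2]$ be an ideal. Suppose that there are $\phi,\gamma_0,\gamma_1\in\Z[z^2,t^{\pm1}]$ such that, for all framed links,
\[
\cZ_n(\cL^{+1})\equiv\phi\,\cZ_n(\cL),\qquad
\cZ_n(\cL_+)-\cZ_n(\cL_-)\equiv\gamma_\epsilon\,\cZ_n(\cL_0)\mod I,
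\]
where $\epsilon=0$ at a self-crossing and $\epsilon=1$ otherwise. Then $([n]/[k])^2\in I$ for every divisor $k<n$ of $n$. In particular $\{n\}^2\in I$.
\end{theorem}

For example, at $q=1$ the modulus $p^2$ cannot be raised to $p^3$ for any prime $p$.

\subsection{The method}
The closest earlier realization result that we know is Kawauchi's characterization \cite{Ka} of the lowest $z$-coefficient of the uncolored polynomial. Our starting point is the known fact that many full twists converge to a projector. See Rozansky \cite{Ro} for the Jones polynomial and \cite{CK} for antiparallel strands in HOMFLY-PT theory.

Twisting the band of a ribbon string link changes its invariants by a $t$-adically small amount. To first order, the band acts as an arc with the adjoint color. We first show that these small changes occur in enough directions and with both signs. We then double the string link and twist in the opposite sense. This magnifies the change to any prescribed size in degree $d$ and makes it negligible in lower degrees.

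Section 2 collects the skein theory that we need, and Section 3 contains two computations with the adjoint color. The small changes are constructed in Section 4. Section 5 magnifies them and proves Theorem \ref{main}. Theorems \ref{complete} and \ref{modulus} are proved in Section 6.

\section{Colored HOMFLY-PT invariants}

\subsection{Notations}
We work over $\F=\Q(q)((t))$ with its $t$-adic topology, and write $O(t^k)$ for an element of $t^k\Q(q)[[t]]$. The Hecke algebra $H_n$ has the basis of positive permutation braids $T_v$, and $O(t^k)$ refers to the coefficients in this basis. The structure constants and the idempotents of $H_n$ that we use do not involve $t$.

For a partition $\lambda$ let $\kappa_\lambda=2\sum_{x\in\lambda}\mathrm{ct}(x)$, where $\mathrm{ct}(x)$ is the content of the box $x$. Put $\theta_\lambda=t^{|\lambda|}q^{\kappa_\lambda}$ and $\kappa_\vl=\sum_i\kappa_{\lambda^i}$. The Schur functions are orthonormal for $\langle\ ,\ \rangle$.

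\subsection{HOMFLY-PT skein theory}
Consider the category of framed oriented tangles modulo the skein relations, completed under direct sums and summands. Let $V$ be the upward strand, $V_\lambda\subset V^{\otimes|\lambda|}$ the summand with closure $Q_\lambda$, and $\tr$ the closure in $S^3$. We use the following standard facts.

\smallskip
(S1) The category is a semisimple ribbon category \cite{HM,Br}. Its simple objects $V_{\alpha\beta}$ are indexed by pairs of partitions. The summands of $V^{\otimes r}\otimes V^{*\otimes s}$ have $(|\alpha|,|\beta|)=(r-k,s-k)$ with $k\ge0$. The object $V_\alpha\otimes V_\beta^*$ is the sum of $V_{\alpha\beta}$ and of summands with smaller partitions. The twist acts on $V_{\alpha\beta}$ by $\theta_{\alpha\beta}=\theta_\alpha\theta_\beta$. The hook-content formula and induction give
\[
\dim V_\lambda=\omega_\lambda t^{-|\lambda|}(1+O(t^2)),\qquad \dim V_{\alpha\beta}=\dim V_\alpha\dim V_\beta\,(1+O(t^2)),
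\]
with $\omega_\lambda\in\Q(q)^\times$.

\smallskip
(S2) A diagram with $n$ Seifert circles has $\cH=O(t^{-n})$ \cite{Mo1}. A link with $n$ components has $z^n\cH\in\Z[z^2,t^{\pm1}]$ \cite[Lemma 3.1]{CLPZ}.

\smallskip
(S3) If $x\in H_n$ does not involve $t$, then $\lim_{t\to0}t^n\tr(x)=(-z)^{-n}\tr_0(x)$, where $\tr_0$ is the coefficient of $T_1$. This is the Markov trace with parameter zero \cite{Jo}. One has $\tr_0(T_uT_v)=1$ if $uv=1$, and $0$ otherwise.

\smallskip
(S4) A meridian of linking number $\pm1$, decorated by $[n]P_n$, acts on $V_\nu$ by the scalar \cite{Mo2}
\[
t^n-t^{-n}\pm t^{\pm n}[n]^2\sum_{x\in\nu}q^{\pm2n\,\mathrm{ct}(x)} .
\]

By (S1), $m$ full twists of a bundle of strands converge, as $m\to\infty$, to the projection onto the trivial summands. We call the insertion of this projection a \emph{pinch}.

\subsection{Basic elements in the skein of the annulus}
Let $\bar A_k$ be the closure of the braid $\sigma_1^{-1}\cdots\sigma_{k-1}^{-1}$. Put $g_0=1$ and $g_k=-z\bar A_k$. By \cite[Sections 3 and 4]{MM},
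\[
\sum_{k\ge0}g_kw^k=\exp\Big(-\sum_{n\ge1}\frac{[n]p_n}{n}w^n\Big).
\]
Thus $g_k=(-1)^k\check e_k$, where $e_k$ is the elementary symmetric function. Define $g_\mu$ and $g_\vm$ multiplicatively. Then
\[
\mathsf M_d:=\bigoplus_{\|\vl\|=d}\Z[z^2]\,z^{-2}\check s_\vl=\bigoplus_{\|\vm\|=d}\Z[z^2]\,z^{-2}g_\vm .
\]

\begin{lemma}\label{lattice}
The linear map $\mathfrak f:s_\vl\mapsto q^{\kappa_\vl}s_\vl$ sends $\mathsf M_d$ into itself.
\end{lemma}

\begin{proof}
It suffices to treat one alphabet. Give a closed $d$-braid with $n$ components the weight $z^n$. Every closed braid is reduced to the products $\bar A_\mu$ by conjugations and the skein relation. For weighted closed braids, that relation has coefficients $1$ and $z^2$. Hence the weighted closed $d$-braids span $z^2\mathsf M_d$ over $\Z[z^2]$. The map $\mathfrak f$ multiplies a braid by the full twist braid, which does not change the number of components.
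\end{proof}

Define functions $\eta_k$ and $r_k$ of a partition $\nu$ by
\begin{equation}\label{eta}
\sum_{k\ge0}\eta_k(\nu)w^k=\prod_{x\in\nu}\frac{(1-q^{-2\mathrm{ct}(x)}w)^2}{(1-q^{2-2\mathrm{ct}(x)}w)(1-q^{-2-2\mathrm{ct}(x)}w)},\qquad r_k=\eta_0+\dots+\eta_k ,
\end{equation}
and put $\eta_\mu=\prod_j\eta_{\mu_j}$. Let $g^\pm_\mu(\nu)$ be the scalar by which a meridian of linking number $\pm1$, decorated by $g_\mu$, acts on $V_\nu$. From (S4) we obtain
\begin{gather}
\sum_kt^kg_k^-w^k=\frac{1-t^2w}{1-w}\sum_k\eta_kw^k,\label{gminus}\\
t^kg_k^-=r_k+O(t^2),\qquad t^kg_k^+=1+O(t^2).\label{glead}
\end{gather}

\section{The adjoint color}

\subsection{Trivalent vertices}
Let $E\in\End(V\otimes V^*)$ be the cup-cap diagram. The adjoint object $\A=V_{(1)(1)}$ is the image of $1-E/\delta$. It has dimension $D=\delta^2-1$ and twist $t^2$. An $\A$-colored strand is an unoriented band whose two edges are antiparallel strings. Let $c$ be the braiding of $\A\otimes\A$.

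Let $\mathsf b_1,\mathsf b_2,\mathsf b_3$ be the elementary braids on the four strings of $(V\otimes V^*)^{\otimes2}$. Put $\sigma=\mathsf b_2^{-1}\mathsf b_1\mathsf b_2$ and $\sigma^*=\mathsf b_2^{-1}\mathsf b_3\mathsf b_2$. Think of the $V$-strings and the $V^*$-strings as lying in two separate layers. Then $\sigma$ and $\sigma^*$ are the positive crossings within these layers. The double crossing of the two edges of a band is $1-zt^{-1}E$, with inverse $1+ztE$, and it acts trivially on $\A$. The braid identities $\mathsf b_2\mathsf b_1\mathsf b_3\mathsf b_2=\sigma^*\mathsf b_3^2\sigma=\sigma\mathsf b_1^2\sigma^*$ show that the crossing of two bands is
\begin{equation}\label{layer}
\sigma^*(1-zt^{-1}E_2)\sigma=\sigma(1-zt^{-1}E_1)\sigma^* ,
\end{equation}
where $E_i$ acts on the $i$-th band. Let $u,u^*$ be the compressions of $\sigma,\sigma^*$ to $\A\otimes\A$. Since $\sigma^{-1}=\sigma-z$, and likewise for $\sigma^*$, we get
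\begin{equation}\label{cu}
cu=u^*+zc,\qquad cu^*=u+zc .
\end{equation}

The space $\mathsf I=\Hom(\mathbf 1,\A^{\otimes3})$ has dimension $6-3\cdot2+3-1=2$. Let $Y\in\mathsf I$ be the planar vertex, in which three bands meet in a disc. Bending its legs gives $y:\A\otimes\A\to\A$ and $y':\A\to\A\otimes\A$. Expanding the projectors on the two inner edges gives
\begin{equation}\label{bubble}
yy'=\delta-2/\delta,\qquad ycy'=zt^{-1}-2/\delta .
\end{equation}
In the second formula, the diagram without these projectors consists of two turnbacks with a positive clasp and two negative curls. It acts on $\A$ by $zt\cdot t^{-2}$.

Reverse the orientation of all strings, and identify the two resulting copies of $\A$ by crossing the edges of the band. This defines an involution $\iota$ which fixes every $\A$-colored tangle and exchanges $u$ and $u^*$. It turns the disc $Y$ over. Flattening the result crosses two adjacent legs and leaves one curl, so $\iota Y=tc_1Y=tc_2Y$.

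Pair two vertices by joining their legs in the plane. By \eqref{bubble}, the Gram matrix of $Y,\iota Y$ is the matrix of
\begin{equation}\label{G}
G=\frac D\delta\,(D-1-b\,\iota),\qquad b=t+t^{-1}.
\end{equation}
It is invertible. Hence $Y,\iota Y$ is a basis, and $\iota=tc_1=tc_2$ on $\mathsf I$. Every framed tangle with three inputs and three outputs commutes with $\iota$, so it acts on $\mathsf I$ by an element of $\F[\iota]$.

Let $\HH=(1\otimes y)(y'\otimes1)$, which is two strands joined by a rung. Let $\HH_l$ and $\HH_r$ be obtained by applying $\iota$ to its left and its right vertex respectively. Write $\asymp$ for the cup-cap on $\A\otimes\A$. Then
\begin{equation}\label{H}
\HH=y'y+\delta^{-1}({\asymp}-1),\qquad \HH_r=u^*-t/\delta,\qquad \HH_l=u-t/\delta .
\end{equation}
For the first formula, note that $\HH$ and $y'y$ are the same diagram once the projector on the inner edge is removed. For the second, the diagram $(1\otimes yc)(y'\otimes1)$ without that projector is $\sigma^*$ with one negative curl, and the projector contributes $-1/\delta$. The third formula is the image of the second under $\iota$.

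\subsection{A negative leading coefficient}
Put $R=\Z[z^2]((t^2))$. Stacking string links will only allow us to add. The next lemma will allow us to subtract.

\begin{lemma}\label{sign}
There is a framed string link on three strands which acts on $\mathsf I$ by $\Theta=\xi_0+\xi_1\iota$, where
\[
\xi_0\in R,\qquad \xi_0=-(1+3z^2+z^4)t^{-2}+O(1),\qquad \xi_1\in tz^2R .
\]
\end{lemma}

\begin{proof}
The closure of $c^3(1\otimes yc)(y'\otimes1)=t^{-1}c^3\HH_r$ is a trefoil with a chord, hence a theta graph. Removing its vertices leaves a tangle with three strands. The ribbon surface has three boundary circles, so the permutation of this tangle is even. After rotating one vertex, the tangle is a string link. Its action $\Theta$ satisfies
\[
G\Theta=(t\delta)^{-1}(f+f'\iota),\qquad f=\delta\tr(c^3\HH_r),\quad f'=\delta\tr(c^3\HH).
\]
Therefore
\begin{equation}\label{Theta}
\Theta=\frac{(f+f'\iota)(D-1+b\iota)}{tD\,((D-1)^2-b^2)} .
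\end{equation}

Put $\tau_k=\tr(c^k)$. The closure of $\HH_l$ has a separating $\A$-colored edge, so it vanishes, and $\tr u=tD^2/\delta$. By \eqref{cu}, $\tr(c^3u^*)=\tr u+z(\tau_1+\tau_2+\tau_3)$. With \eqref{bubble} and \eqref{H} this gives
\begin{align*}
f&=tD^2+(t-t^{-1})(\tau_1+\tau_2)-t^{-1}\tau_3,\\
f'&=(t^{-6}-t^{-4}-t^{-2})D-\tau_3 .
\end{align*}

The braiding $c$ acts by $t^{-2}$ on the trivial summand of $\A\otimes\A$, and by $\pm t^{-1}$ on the two copies of $\A$. By \eqref{layer} it acts as $\sigma\sigma^*$ on the four summands $V_{\alpha\beta}$ with $|\alpha|=|\beta|=2$. So $\tau_k$ is even in $t$, and
\[
\tau_k=t^{-2k}+(1+(-1)^k)t^{-k}D+\cH(T(2,k))^2+O(t^{-2}),
\]
where the torus link $T(2,k)$ is framed as a closed $2$-braid. Since $D=z^{-2}t^{-2}+O(1)$, we find
\[
\tau_1=t^2D,\qquad \tau_2=(1+2z^{-2}+z^{-4})t^{-4}+O(t^{-2}),\qquad \tau_3=t^{-6}+z^{-2}t^{-4}+O(t^{-2}).
\]
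Hence
\[
f=-t^{-7}-(1+3z^{-2}+z^{-4})t^{-5}+O(t^{-3}),\qquad bf'=(D-1)\big(t^{-7}+O(t^{-3})\big).
\]
Substituting in \eqref{Theta} gives the leading term of $\xi_0$.

By (S2), the elements $z^2D$, $z^4\tau_2$ and $z^2\tau_3$ lie in $R$. So do $tz^4f$ and $z^2f'$. Moreover $z^6D((D-1)^2-b^2)=t^{-6}(1+O(t^2))$ is a unit of $R$. Multiplying the numerator and the denominator of \eqref{Theta} by $z^6$ shows that $\xi_0\in R$ and $\xi_1\in tz^2R$.
\end{proof}

\subsection{Adjoint graphs around a strand}
An endomorphism of $\A^{\otimes n}$ can be closed up along a meridian of a strand colored by $\nu$. It then acts on $V_\nu$ by a scalar. For $k\ge1$, let $\Gamma_k(\nu)$ and $B_k(\nu)$ be the scalars obtained from
\[
c_1^{-1}\cdots c_{k-1}^{-1}\in\End(\A^{\otimes k})\quad\text{and}\quad c_1^{-1}\cdots c_{k-1}^{-1}(\HH_l+\HH_r)\in\End(\A^{\otimes(k+1)}),
\]
where $\HH_l+\HH_r$ acts on the last two strands.

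\begin{lemma}\label{lead}
We have
\[
\Gamma_k=z^{-2}t^{-2k}\big(r_k+O(t^2)\big),\qquad B_k=z^{-3}t^{-2k-2}\big(r_1r_k-r_{k+1}+O(t^2)\big).
\]
\end{lemma}

\begin{proof}
Work on $(V\otimes V^*)^{\otimes n}$, with $n=k$ or $k+1$. By \eqref{layer}, $c_i^{-1}$ is induced by $\sigma_i^{-1}(1+ztE_{i+1})\sigma_i^{*-1}$. The projectors are $1+ztE_i/(1-t^2)$. By \eqref{H}, $\HH_l$ and $\HH_r$ are the compressions of $\sigma^{-1}+z/(1-t^2)$ and $\sigma^{*-1}+z/(1-t^2)$. So both endomorphisms are combinations of words in $\sigma_i^{-1}$, $\sigma_i^{*-1}$ and $tE_i$, with coefficients $O(1)$.

We claim that a word with $j\ge1$ letters $tE_i$ contributes $O(t^{2-2n})$. Slide the layer of $V^*$-strings to the right of the $V$-strings. Each $E_i$ becomes a conjugate of the cup-cap between the two middle strings, by braids within the two layers. Now only parallel strings cross, and the closure has $2n-2+j$ Seifert circles.

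Close the $\nu$-colored strand to an unknot. Draw it as a closed braid on $|\nu|$ concentric clockwise circles, centered between the upward strings on the left and the downward strings on the right. This adds exactly $|\nu|$ Seifert circles. By (S2) the word has value $t^j\,O(t^{-(2n-2+j+|\nu|)})$. Dividing by $\dim V_\nu$ proves the claim.

In the remaining words the two layers close up separately, along oppositely oriented meridians. For $\Gamma_k$ they give $z^{-2}g_k^+g_k^-$. For $B_k$ they give
\[
z^{-3}\sum_{\pm}\Big(\frac{g_k^\pm g_1^\pm}{1-t^2}-g_{k+1}^\pm\Big)g_k^\mp g_1^\mp .
\]
Now apply \eqref{glead}.
\end{proof}

\section{Twisted bands}

Call a string link \emph{admissible} if it is zero-framed and smoothly concordant to the trivial string link. Products and parallel cables of admissible string links are admissible.

Fix $L$ and $n$. A string link on $L$ strands defines an element of
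\[
\mathcal E=\prod_{\|\vn\|\le n}\End(V_{\nu^1}\otimes\cdots\otimes V_{\nu^L}).
\]
Let $\mathcal M\subset\mathcal E$ be the $t$-adic closure of the set of elements defined by admissible string links. It is closed under multiplication.

\subsection{Attainable directions}
Put $R_0=\Z[z^2][[t^2]]$ and
\[
\zeta=\frac{1}{t^2D}=\frac{z^2}{1-(2+z^2)t^2+t^4}.
\]
Every element of $R$ is uniquely a Laurent series in $t^2$ with coefficients in $\Z[\zeta]$. Let $R^+\subset R$ consist of the series whose coefficients lie in $\Z_{\ge0}[\zeta]$.

\begin{definition}
An element $a\in\mathcal E$ is \emph{attainable} if there is a constant $C$ such that, for all $m\ge C$ and all $i\ge0$, the set $\mathcal M$ contains an element $1+t^{2m}\zeta^ia+O(t^{4m-C})$.
\end{definition}

\begin{lemma}\label{sum}
The attainable elements are closed under addition and under multiplication by $R^+$. If $\pm a_1,\dots,\pm a_s$ are attainable, there is a constant $C$ such that $\mathcal M$ contains an element
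\[
1+t^{2m}(b_1a_1+\dots+b_sa_s)+O(t^{4m-C})
\]
for all $m\ge C$ and all $b_1,\dots,b_s\in R_0$.
\end{lemma}

\begin{proof}
Given finitely many attainable elements, choose one even $C\ge0$ which works for all of them and such that all of them are $O(t^{-C/2})$. A combination of them with coefficients in $R^+\cap R_0$ is a sum of terms $t^{2j}\zeta^ia$, with finitely many terms for each $j\ge0$. For each term take an element $1+t^{2(m+j)}\zeta^ia+O(t^{4(m+j)-C})$ of $\mathcal M$. The product of these elements converges, and all its cross terms are $O(t^{4m-C})$. The lemma follows, because multiplication by $t^{-2}$ only shifts $m$, and every element of $R_0$ is a difference of two elements of $R^+\cap R_0$.
\end{proof}

Take the trivial string link and a zero-framed unknot $O$ split from it. Join one strand to $O$ by a band, compatibly with the orientations. The band sum is admissible. Inserting full twists in a bundle of pieces of the band gives another band. So a band sum with any number of pinches on such bundles defines an element of $\mathcal M$.

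If the strand has color $\nu$, then the band is an arc colored by $V_\nu\otimes V_\nu^*$. Decompose this object into its isotypic parts, indexed by $\pi=(\alpha,\beta)$ with $|\alpha|=|\beta|$. This writes our element as $\sum_\pi\Phi_\pi$. The trivial summand cuts the band and contributes a factor $1/\dim V_\nu$, which cancels the value of $O$. So $\Phi_{\mathbf 1}=1$.

\begin{lemma}\label{band}
For every band with pinches, $\Phi_\A$ is attainable.
\end{lemma}

\begin{proof}
Tie into the band the partial closure of one positive crossing, with a pinch on its two strands. This multiplies $\Phi_\pi$ by a scalar $\zeta_\pi$. It is $0$ if $V_\pi$ is not self-dual, and $\pm(\theta_\pi\dim V_\pi)^{-1}$ otherwise. Thus $\zeta_\pi=O(1)$, $\zeta_{\mathbf 1}=1$ and $\zeta_\A=\zeta$. Do this $i$ times and give the band $m$ full twists. The result is $\sum_\pi\theta_\pi^m\zeta_\pi^i\Phi_\pi\in\mathcal M$, and $\theta_\pi=O(t^4)$ for $\pi\ne\mathbf 1,\A$.
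\end{proof}

\subsection{Enough directions}

\begin{proposition}\label{small}
For every $\vm$ with $\|\vm\|\ge1$ there is $a_\vm\in\mathcal E$ such that $\pm a_\vm$ are attainable and $a_\vm$ acts on each coloring $\vn$ by a scalar of the form
\[
z^{-2}\prod_{i=1}^L\eta_{\mu^i}(\nu^i)+O(t).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: a band.} Fix $i$ and $k\ge1$. Place the closure of $c_1^{-1}\cdots c_{k-1}^{-1}\HH$ around the $i$-th strand. This graph consists of a long loop winding $k$ times, a short loop which is a meridian, and an edge joining them. For $\xi\in\F[\iota]$, let $B[\xi]$ be its value with the tensor
\[
\xi Y\otimes Y+\xi\iota Y\otimes\iota Y
\]
at its vertices, the first factor lying on the long loop. Thus $B[\iota]=B_k(\nu^i)$.

We turn this graph into a band. Erase the short loop and attach the free end of the edge to the $i$-th strand. Replace the other vertex by a small ball containing a round circle $O$. The edge enters the ball, passes straight through $O$, and continues into one end of the long loop. The other end of the long loop is attached to $O$ by a radial segment.

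To compute $\Phi_\A$, write $\nu=\nu^i$ and choose dual bases $j_h:\A\to V_\nu\otimes V_\nu^*$ and $j_h^\vee:V_\nu\otimes V_\nu^*\to\A$. The band becomes an $\A$-colored arc with $j_h$ on the strand and $j_h^\vee$ on $O$, summed over $h$. The ball represents a vector of $\mathsf I$. Expand it in the basis $G^{-1}Y,G^{-1}\iota Y$, which is dual to $Y,\iota Y$.

Each coefficient is obtained by joining the three legs to $Y$ or $\iota Y$ outside the ball. The piece passing through $O$ then becomes a meridian of $O$, joined by an edge to $j_h^\vee$. So the coefficient is $\tr(j_h^\vee\varphi)$, where $\varphi:\A\to V_\nu\otimes V_\nu^*$ is an edge ending on a meridian of a $\nu$-colored arc. Since
\[
\sum_hj_h\tr(j_h^\vee\varphi)=D\varphi,
\]
the sum over $h$ restores the short loop on the $i$-th strand, with a factor $D$.

We have recovered the original graph, up to full twists in its edges and braiding of the legs at its vertices. These contribute powers of $t^2$ and of $t^{-1}\iota$. Hence $\Phi_\A=D\,B[\varepsilon G^{-1}]$, where $\varepsilon$ is a unit, independent of the colors, of the ring
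\[
\mathcal R=R\oplus R\,t\iota .
\]

We may also place a closed band along the closure of $c_1^{-1}\cdots c_{l-1}^{-1}$ around the $j$-th strand, at a different height. Splice it into our band by two adjacent parallel pieces, and pinch these two pieces. The pinch undoes the splicing, with a factor $1/D$. So $\Phi_\A$ is multiplied by $\Gamma_l(\nu^j)/D$. Fix any finite product $\gamma$ of such factors, and put
\[
\Sigma=\{\xi\in\mathcal R:\ \gamma D\,B[\varepsilon G^{-1}\xi]\text{ is attainable}\}.
\]
By Lemmas \ref{sum} and \ref{band}, $\Sigma$ contains $1$ and is closed under addition and under multiplication by $R^+$.

\emph{Step 2: $\Sigma=\mathcal R$.} Each of the following operations again produces a single band with pinches, and they can be combined.
\begin{itemize}
\item Cross the two ends of the long loop next to the ball. This multiplies $\xi$ by $t^{-1}\iota$.
\item Insert the string link of Lemma \ref{sign} in the three legs of the ball. This multiplies $\xi$ by $\Theta$.
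\item Tie into the band the partial closure of $\Theta c_1c_2$, with a pinch on its three strands. This multiplies $\xi$ by $D^{-1}\tr_{\mathsf I}(t^{-2}\Theta)=2\xi_0\zeta$.
\end{itemize}

Let $x$ be $\xi_0$ or $2\xi_0$. By Lemma \ref{sign}, there is $\rho\in\Z_{\ge0}[\zeta]$ with $t^2x+\rho=-1+O(t^2)$. Successive approximation in powers of $t^2$ therefore gives
\begin{equation}\label{cone}
R=R^++R^+x .
\end{equation}
The set $\Sigma$ contains $\zeta$, $2\xi_0\zeta$ and their products with $t\iota$. By \eqref{cone} it contains $\zeta\mathcal R=z^2\mathcal R$. Since $\Theta-\xi_0\in z^2\mathcal R$, it also contains $\xi_0$ and $\xi_0t\iota$. Applying \eqref{cone} again gives $\Sigma=\mathcal R$.

By \eqref{G}, $z^3G\iota\in\mathcal R$. Taking $\xi=\pm\varepsilon^{-1}z^3G\iota$, we conclude that $\pm z^3D\gamma B_k(\nu^i)$ are attainable.

\emph{Step 3: leading terms.} Let $\mathfrak a$ be the set of $\Q(q)$-valued functions $a_0$ of $\vn$ for which there is a scalar function $a=a_0+O(t)$ with $\pm a$ attainable. It is a $\Z[z^2]$-module. By Step 2 and Lemma \ref{lead},
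\begin{equation}\label{gen}
z^{-2}\rho\cdot(r_1r_k-r_{k+1})(\nu^i)\in\mathfrak a
\end{equation}
for every $k\ge1$ and every integral polynomial $\rho$ in the functions $r_l(\nu^j)$. For $k=0$ this is trivial. We show that it also holds for $k=-1$, if we set $r_{-1}=1$.

By \eqref{eta}, the series $\sum_{k\ge-1}r_kw^{k+1}=1+\frac{w}{1-w}\sum_k\eta_kw^k$ is a rational function which vanishes at $w=\infty$. For $|\nu|\le n$ its denominator divides $\prod_{|j|\le n}(1-q^{2j}w)^{2n+1}$. This polynomial lies in $\Z[z^2][w]$ and has leading coefficient $\pm1$. Hence there is a finite recurrence $r_k=\sum_{l\ge1}b_lr_{k+l}$, valid for all $k\ge-1$ and $|\nu|\le n$, with $b_l\in\Z[z^2]$. This gives \eqref{gen} for $k=-1$, that is, $z^{-2}\rho\cdot(r_1-1)(\nu^i)\in\mathfrak a$.

Finally, $\eta_{k+1}=(r_1-1)r_k-(r_1r_k-r_{k+1})$ for $k\ge0$. So $\mathfrak a$ contains $z^{-2}\rho\cdot\eta_{k+1}(\nu^i)$ for every $\rho$, and the proposition follows.
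\end{proof}

\section{Realization of the LMOV invariants}

\subsection{The top component}
Let $|\lambda|=d$, and consider two upward strands colored by $\lambda$, with a vertical wall between them. Read from left to right, an element $x\in\End(V_\lambda\otimes V_\lambda)$ is a morphism $V_\lambda^*\otimes V_\lambda\to V_\lambda\otimes V_\lambda^*$. So $x=\sum_\pi x_\pi$, according to the simple object which passes through the wall. We call the term $x_{\tp}$ with $\pi=(\lambda,\lambda)$ the \emph{top component}.

The object $V_{\lambda\lambda}$ occurs once. Read from left to right, the crossings $c_\lambda^{\pm1}$ of the two strands are invertible. They agree on $V_{\lambda\lambda}$, because $\theta_{\lambda\lambda}=\theta_\lambda^2$. Write $x_{\tp}=\tp(x)(c_\lambda)_{\tp}$ with a scalar $\tp(x)$, and put
\begin{equation}\label{Lambda}
\Lambda_\lambda(x)=\theta_\lambda^{-1}\tr(c_\lambda x_{\tp})=\theta_\lambda^{-1}\tp(x)\dim V_{\lambda\lambda}.
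\end{equation}
Let $\eta_\mu$ act on $V_\lambda\otimes V_\lambda$ by the scalar $\eta_\mu(\nu)$ on each summand $V_\nu$.

\begin{lemma}\label{top}
If $x=O(1)$, then $\Lambda_\lambda(x)=O(t^{-3d})$. If $|\mu|\le d$, then
\[
\Lambda_\lambda(\eta_\mu)=t^{-3d}q^{-4\kappa_\lambda}\langle g_\mu,s_\lambda\rangle\,(1+O(t)).
\]
In particular $\Lambda_\lambda(\eta_\mu)=0$ for $|\mu|<d$.
\end{lemma}

\begin{proof}
Let $w\in S_{2d}$ be the shortest permutation exchanging the two halves. Then $H_{2d}=(H_d\otimes H_d)T_w\oplus H'$ as a bimodule over $H_d\otimes H_d$, where $H'$ is spanned by the other double cosets. In the shortest element of such a double coset, fewer than $d$ strings cross the wall in each direction. So $H'$ contributes nothing to the top component, while the first summand compresses to the multiples of $c_\lambda$. Thus the functional $\tp$ does not involve $t$, and the first assertion follows from \eqref{Lambda}.

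We have $\tr_0(T_wH')=0$. By (S3), if $x$ does not involve $t$, then
\[
\lim_{t\to0}t^{2d}\tr(c_\lambda x)=\tp(x)\lim_{t\to0}t^{2d}\tr(c_\lambda^2).
\]
Taking $x=c_\lambda^{-1}$ shows that the last limit is $\omega_\lambda^2$. Next take $x=c_\lambda^{-2}$. Since $\tr(c_\lambda^{-1})=\theta_\lambda^{-1}\dim V_\lambda$, we get
\[
\tp(c_\lambda^{-2})=q^{-\kappa_\lambda}\omega_\lambda^{-1}.
\]

Now encircle both strands by a negative meridian colored by $\rho$, with $|\rho|\le d$. It meets the wall in $V_\rho\otimes V_\rho^*$. So its top component vanishes unless $\rho=\lambda$.

For $\rho=\lambda$, put two clasps $c_\lambda^{-2}$ side by side, and join the top of each inner strand to the bottom of the other. The two joining arcs cross once. If this crossing is positive, the result is the negative meridian with framing $+1$. Read from left to right, it is the composite of a clasp, the inverse of a crossing, and a clasp. Hence the zero-framed meridian has
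\[
\tp=\theta_\lambda^{-1}\tp(c_\lambda^{-2})^2=t^{-d}q^{-3\kappa_\lambda}\omega_\lambda^{-2}.
\]
By \eqref{gminus}, $\eta_\mu$ equals $t^{|\mu|}g_\mu^-$ plus a combination of negative meridians of smaller degree. Therefore $\tp(\eta_\mu)=q^{-3\kappa_\lambda}\omega_\lambda^{-2}\langle g_\mu,s_\lambda\rangle$. Now use \eqref{Lambda} and (S1).
\end{proof}

\subsection{Magnification}
Fix $d_0\ge1$. We consider string links $S$ on $2L$ strands, grouped in $L$ consecutive pairs. Both strands of the $i$-th pair have color $\lambda^i$, and $\|\vl\|\le d_0$.

Let $\widehat S$ be the zero-framed link obtained by adding one positive crossing to each pair and closing up. If $S$ is admissible, then $\widehat S$ is concordant to the $L$-component unlink, so it is slice. Moreover
\[
W_\vl(\widehat S)=\cl(S),\qquad\text{where }\cl(x)=\tr\Big(x\circ\bigotimes_i\theta_{\lambda^i}^{-1}c_{\lambda^i}\Big).
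\]

Choose $L$ disjoint vertical walls in the cylinder. The $i$-th wall starts on the front boundary, passes around the second strand of the $i$-th pair of the trivial string link, and returns to the front boundary. Let $\Tw$ be the diffeomorphism which performs one full twist along each wall. It is the identity near the trivial string link, so it preserves admissibility.

As above, an operator decomposes as $x=\sum_{\vec\pi}x_{\vec\pi}$, where $\pi^i=(\alpha^i,\beta^i)$ passes through the $i$-th wall. The induced linear map $\Tw$ multiplies $x_{\vec\pi}$ by $\prod_i\theta_{\pi^i}$, which is $t^{2\sum|\alpha^i|}$ times a power of $q$. The eigenvalue is $1$ on the component $x_{\mathbf 1}$, where all $\pi^i$ are trivial. It is $t^{2\|\vl\|}q^{2\kappa_\vl}$ on the component $x_{\tp}$, where all $\pi^i=(\lambda^i,\lambda^i)$. All other components have $0<\sum|\alpha^i|<\|\vl\|$.

Put $\Lambda_\vl(x)=\cl(x_{\tp})$, so that $\Lambda_\vl(\bigotimes_ix_i)=\prod_i\Lambda_{\lambda^i}(x_i)$. Fix $\ell_0\ge1$ so large that $x=O(t^{\ell_0})$ implies $\Lambda_\vl(x)=O(t^{1-3\|\vl\|})$ for all $\|\vl\|\le d_0$. Call $S$ \emph{good} if it is admissible and $S_{\mathbf 1}=1+O(t^{\ell_0})$ for all these colorings. The trivial string link is good.

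\begin{proposition}\label{step}
Let $S$ be good, $1\le d\le d_0$ and $F\in\mathsf M_d$. Let $e$ and $\ell'$ be integers with $e\equiv d\pmod 2$. There is a good string link $S'$ such that
\begin{gather*}
W_\vl(\widehat{S'})-W_\vl(\widehat S)=O(t^{\ell'})\qquad\text{for }\|\vl\|<d,\\
\sum_{\|\vl\|=d}\big(W_\vl(\widehat{S'})-W_\vl(\widehat S)\big)s_\vl=t^e\big(F+O(t)\big).
\end{gather*}
\end{proposition}

\begin{proof}
Let $M$ be a large integer and put $2m=2dM+e+3d$. Below, $C$ denotes constants independent of $M$. By Lemma \ref{lattice},
\[
\mathfrak f^{2M+4}F=\sum_{\|\vm\|=d}b_\vm z^{-2}g_\vm,\qquad b_\vm\in\Z[z^2].
\]
Apply Proposition \ref{small} with $n=2d_0$, and put $a=\sum b_\vm a_\vm=O(1)$. The $b_\vm$ depend on $M$, but the constant of Lemma \ref{sum} does not depend on them. So for large $M$ there is an admissible string link $J$ on $L$ strands which acts by $1+t^{2m}(a+O(t^{\ell_0}))$.

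Let $J^{(2)}$ be its $2$-cable. The decomposition of $V_{\lambda^i}\otimes V_{\lambda^i}$ into summands $V_{\nu^i}$ does not involve $t$, so $J^{(2)}$ acts by the same formula. Define the admissible string link
\[
S'=\Tw^{-M}\big(\Tw^M(S)\cdot J^{(2)}\big).
\]
Since $S$ is good, $\Tw^M(S)=1+O(t^{\ell_0})$ for large $M$. Hence, as operators,
\[
S'=S+t^{2m}\Tw^{-M}(x),\qquad x=a+O(t^{\ell_0}).
\]
The projections $x\mapsto x_{\vec\pi}$ are fixed linear maps, so every $x_{\vec\pi}$ is $O(t^{-C})$. In particular $S'_{\mathbf 1}=S_{\mathbf 1}+O(t^{2m-C})$, and $S'$ is good for large $M$.

A component with $\sum|\alpha^i|\le d-1$ contributes $O(t^{2M-C})$ to $\cl(S')-\cl(S)$. If $\|\vl\|<d$, all components are of this kind. This proves the first assertion. If $\|\vl\|=d$, only the top component remains, and
\begin{equation}\label{change}
\cl(S')-\cl(S)=t^{e+3d}q^{-2M\kappa_\vl}\Lambda_\vl(x)+O(t^{2M-C}).
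\end{equation}

The operator $a$ lies in $\bigotimes_i\End(V_{\lambda^i}\otimes V_{\lambda^i})$, and it equals $\sum b_\vm z^{-2}\bigotimes_i\eta_{\mu^i}+O(t)$. For each $\vm$, either $|\mu^i|=|\lambda^i|$ for all $i$, or $|\mu^i|<|\lambda^i|$ for some $i$. Lemma \ref{top} and the choice of $\ell_0$ therefore give
\[
\Lambda_\vl(x)=t^{-3d}\big(q^{-4\kappa_\vl}\langle\mathfrak f^{2M+4}F,s_\vl\rangle+O(t)\big)
=t^{-3d}\big(q^{2M\kappa_\vl}\langle F,s_\vl\rangle+O(t)\big).
\]
Substituting in \eqref{change} proves the second assertion.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $d_0$ be the degree bound in the theorem. By \eqref{defN}, the difference
\[
z^{-2}\sum_{\|\vl\|=d}N_\vl\check s_\vl-\sum_{\|\vl\|=d}W_\vl s_\vl
\]
is a polynomial in the $W_\vl$ with $\|\vl\|<d$ and their Adams transforms. So it depends continuously on these $W_\vl$.

We argue by induction on $d$, starting from the trivial string link. Suppose that $S$ is good and that $N_\vl(\widehat S)=n_\vl+O(t^\ell)$ for $\|\vl\|<d$. If the discrepancy in degree $d$ is nonzero, then by Theorem \ref{LMOV} it has the form
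\[
z^{-2}\sum_{\|\vl\|=d}\big(n_\vl-N_\vl(\widehat S)\big)\check s_\vl=t^e\big(F+O(t)\big),\qquad F\in\mathsf M_d,\quad e\equiv d\pmod2 .
\]
Apply Proposition \ref{step} with $\ell'$ large. The new string link is good and still satisfies the hypothesis in degrees below $d$. Its discrepancy in degree $d$ is $O(t^{e+1})$. After finitely many repetitions the discrepancy is $O(t^\ell)$, and we pass to degree $d+1$. After degree $d_0$, the link $\widehat S$ has the required properties. \qed

\section{Consequences for integrality and congruent skein relations}

\subsection{Proof of Theorem \ref{complete}}
Clearly (1) implies (2), and (3) implies (1) by Theorem \ref{LMOV}. Assume (2), and fix a table $(n_\vl)$ and an integer $j$. The value of $\Phi$ depends continuously on finitely many entries of a table. So the coefficient of $t^j$ in it is unchanged if these entries are changed by $O(t^\ell)$, for $\ell$ large. By Theorem \ref{main}, this coefficient equals the coefficient of $t^j$ in $\Phi(\cL)$ for some slice link $\cL$. Hence it lies in $I$. \qed

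\subsection{Proof of Theorem \ref{modulus}}
We work in the ring $(\Z[z^2]/I)((t))$, in which $\Delta:=\cZ_n(U)=t^n-t^{-n}$ is a unit. By (S1), $\cZ_n(U^{+1})=O(1)$ and $\cZ_n(U^{-1})=O(t^{-2n})$. The kink relation therefore shows that $\phi$ is a unit, with $\phi=O(t^n)$ and $\phi^{-1}=O(t^{-n})$.

The Conway triples $(U^{+1},U^{-1},U\sqcup U)$ and $(T(2,2),U\sqcup U,U^{+1})$ give
\[
\gamma_0\Delta=\phi-\phi^{-1},\qquad \gamma_1\phi\Delta=\cZ_n(T(2,2))-\Delta^2 .
\]
The right side of the second equation is $O(1)$ by (S4). Hence $\gamma_0$ and $\gamma_1$ are $O(1)$.

For a framed link with $L$ components, put $P_\cL(z^2,t)=z^{L-1}\cH(\cL)/\delta\in\Z[z^2,t^{\pm1}]$. Consider the two functions
\[
\cL\longmapsto\gamma_0^{L-1}\cZ_n(\cL)/\Delta\qquad\text{and}\qquad \cL\longmapsto P_\cL(\gamma_0\gamma_1,\phi).
\]
Both are multiplied by $\phi$ under a positive kink. Both satisfy the skein relation with coefficient $1$ at a self-crossing and $\gamma_0\gamma_1$ at any other crossing. Both equal $(\phi-\phi^{-1})^{L-1}$ on the unlink. So they coincide, and
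\begin{equation}\label{special}
\cZ_n(\cK)=\Delta\,P_\cK(\gamma_0\gamma_1,\phi)
\end{equation}
for every knot $\cK$.

Let $k<n$ be a divisor of $n$, and let $\ell$ be large. By Corollary \ref{quot} there is a zero-framed knot which, up to $O(t^\ell)$, has $F_1=t-t^{-1}$, $F_{n/k}=t^{n/k}$, and $F_j=0$ for all other $j\le n$. Then $P_\cK=1+O(t^\ell)$, so \eqref{special} gives $\cZ_n(\cK)=\Delta+O(t^{n\ell-n})$. On the other hand, \eqref{ZF} gives
\[
\cZ_n(\cK)=\Delta+([n]/[k])^2t^n+O(t^\ell).
\]
Comparing the coefficients of $t^n$, we conclude that $([n]/[k])^2\in I$. \qed

\end{document}
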